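\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\End{\operatorname{End}}
\def\II{\operatorname{II}}
\def\cS{{\mathcal S}}
\def\cT{{\mathcal T}}
\def\pa{\partial}
\def\ep{\epsilon}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title[Composition of A$\Psi$DOs on foliations]
{A short proof of the composition theorem in the symbol calculus for foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{MSC (2020): 47G30, 53C12, 58J40.
Key words: foliations, Getzler rescaling, asymptotic operators}

\begin{abstract}
Benameur and Heitsch carried the Getzler and Block--Fox calculus of asymptotic pseudodifferential operators (A$\Psi$DOs) over to transversely spin foliations. Their main theorem asserts that A$\Psi$DOs are closed under composition, and gives the leading symbol of a composite. We prove it by a single block diagonal change of variables, and read off the curvature term from the holonomy of a small triangle. The proof applies to every such foliation of bounded geometry, provided the quantization is built from a connection whose geodesics follow the leaves. This proviso is needed. For the Levi-Civita connection, which is used in the original statement, we show that the theorem is true if and only if the leaves are totally geodesic. For that connection and an arbitrary foliation, we still obtain the stated leading symbol and a complete expansion, with weaker remainder estimates.
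\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Getzler's proof of the local index theorem, \cite{Getz}, rests on a composition formula for rescaled symbols, in the intrinsic calculus of Bokobza-Haggiag \cite{BoH} and Widom \cite{Wid}. Block and Fox, \cite{BF}, recast that formula as a theorem about asymptotic pseudodifferential operators (A$\Psi$DOs). In \cite{BH}, Benameur and Heitsch passed to a manifold $M$ with a transversely spin foliation $F$. As in Kordyukov's calculus, \cite{K97}, their symbols $p(x,\xi,\sigma)$ have one order in a covector $\xi$ and another in a leafwise covector $\sigma$. To prove their composition theorem, they first treat polynomial symbols by a combinatorial calculation. They then lift all operators to the total space of $TF$, adapt several lemmas of Block and Fox, and appeal to Widom's expansions.

In this paper we give a direct proof which needs none of these steps. Its tools are Taylor's formula, Fourier inversion and the inverse function theorem. The quantization $\theta^\alpha$ depends on a bump function $\alpha$ and on the exponential map of a connection on $TM$. Call the connection \emph{adapted} if every geodesic which is somewhere tangent to $F$ lies in a leaf. With the notation of Section \ref{symbols}, the result is as follows.

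\medskip\noindent
{\bf Theorem \ref{main}} [Theorem 6.1 of \cite{BH}, for adapted connections]\\
{\em Let $p(t)$ and $q(t)$ be asymptotic symbols, and set $P_t=\theta^\alpha(p_t)$ and $Q_t=\theta^\alpha(q_t)$. If the connection is adapted, then
\begin{enumerate}
\item $P_t\circ Q_t$ is an A$\Psi$DO;
\item its leading symbol is
$$
e^{-\frac14\Omega_\nu(\pa/\pa(\xi,\sigma),\,\pa/\pa(\xi',\sigma'))}\,
p_0(x,\xi,\sigma)\wedge q_0(x,\xi',\sigma')\,|_{(\xi',\sigma')=(\xi,\sigma)}.
$$
\end{enumerate}}
\medskip

The hypothesis on the connection does not appear in \cite{BH}, where the Levi-Civita connection is used for all foliations. \emph{In that generality the statement is false}, so we cannot prove it as printed. The kernel of $\theta^\alpha(p)$ at $x$ may be singular along $\exp_x(TF_x)$, and when this set is not contained in a leaf, composition creates singularities elsewhere. The gap in \cite{BH} is in the symbol estimates, where certain linear changes of the covariables are replaced by the identity. These maps mix $\xi$ with $\sigma$, and the symbol classes are not invariant under such maps. What we prove is the following.

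\begin{itemize}
\item Every foliation has a canonical adapted connection. So Theorem \ref{main} puts no restriction on the foliation or on the symbols.
\item The Levi-Civita connection is adapted exactly when the leaves are totally geodesic. In all other cases the printed statement fails (Proposition \ref{sharp}). So Theorem \ref{main} contains every case in which that statement is true.
\item For the quantization of \cite{BH} on an arbitrary foliation, $P_t\circ Q_t$ still has a complete expansion, with the asserted gradings and leading symbol. Only the growth of the remainders in $(\xi,\sigma)$ is lost (Theorem \ref{weak}).
\end{itemize}
The variant on $TF$, which is an auxiliary device in \cite{BH}, is settled in the same way in Appendix \ref{TF}. The proof of Theorem \ref{main} occupies Sections \ref{lemmas} and \ref{mainsec} and does not use what follows them.

Several of our ingredients are familiar. Lemma \ref{amp} is the usual reduction of an amplitude to a symbol, and plays the role of Lemma 3.8 of \cite{BF}. The change of covariables is Kuranishi's trick, see \cite{Ho}. Holonomy around geodesic triangles occurs in composition formulas on vector bundles, for instance in \cite{AMOPS}. The closest precedent for Lemma \ref{hol} is the work of Higson and Yi, \cite{HY}, who obtain Getzler's product for smooth kernels on the tangent groupoid as a convolution twisted by the exponential of the curvature. A drawback of the usual exponential map is already noted, for Riemannian foliations, in \cite[Remark 4.5]{BH18}. The point we add is Lemma \ref{law}, which linearizes the composition law without mixing $\xi$ and $\sigma$. References to \cite{BH} follow the numbering of the arXiv version.

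\section{Symbols and their quantization}\label{symbols}

Throughout, $F$ is a foliation of even codimension $c$ of a Riemannian manifold $M$. The normal bundle $\nu=TF^\perp$ has a spin structure and a metric connection, with spinor bundle $\cS_\nu$, and $E$ is a Hermitian bundle with connection. We also fix a connection $\nabla^M$ on $TM$. Geodesics and $\exp$ refer to $\nabla^M$, and $\cT_{x,x'}$ is parallel translation in $\cS_\nu\otimes E$ along the short geodesic from $x$ to $x'$.

As in \cite{BH}, the data have bounded geometry. That is, the injectivity radius is positive and, in normal charts of a fixed radius and synchronous frames, the metric, the projection $\pi:TM\to TF$ and the connection forms have derivatives of each order bounded independently of the chart. All estimates are taken in these charts and frames. The geometric maps below are obtained by solving ordinary differential equations and applying the inverse function theorem. So they are defined on balls of uniform radius and have uniformly bounded derivatives. We write $O(|w|^j)$ for such a function which vanishes to order $j$ at $w=0$.

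\begin{definition}
The connection $\nabla^M$ is adapted if every geodesic which is tangent to $F$ at one point lies in a leaf.
\end{definition}

Let $\II$ be the second fundamental form of the leaves. The connection
$$
\nabla^M_v v' \,=\, \nabla^{LC}_v v'-\II(\pi v,\pi v')
$$
is always adapted, because the Riemannian geodesics of the leaves are among its geodesics. The Levi-Civita connection $\nabla^{LC}$ is adapted if and only if $\II=0$.

Set $V=TM\oplus TF$ and let $d$ be its rank. We write $Z=(X,Y)\in V$ and $\omega=(\xi,\sigma)\in V^*$. Identify $\End(\cS_\nu\otimes E)$ with $\wedge^*\nu^*\otimes\End(E)$. Composition is then Clifford multiplication, and the Clifford product of two homogeneous forms is their wedge product plus forms of lower degree. Denote by $\delta_t$ the operator which multiplies $k$-forms by $t^k$.

\begin{definition}
The space $S^{m,\ell}$ consists of the smooth $\End(\cS_\nu\otimes E)$-valued functions on $V^*$ with
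$$
\|\pa_x^{\gamma_0}\pa_\xi^{\gamma_1}\pa_\sigma^{\gamma_2}p\|\,\le\, C_\gamma(1+|\xi|)^{m-|\gamma_1|}(1+|\sigma|)^{\ell-|\gamma_2|}.
$$
The space $SC^{m,\ell}$ consists of those $p$ whose $k$-form component is in $S^{m-k,\ell}$ for each $k$. A symbol has grading $g$ if it is a finite sum of elements of spaces $SC^{m,\ell}$ with $m+\ell=g$. A family $p(t)$, $0<t\le1$, is bounded of grading $g$ if it is a finite sum of families which are bounded in such spaces as $t\to0$.
\end{definition}

\begin{definition}\label{asym}
A family $p(t)$ is an asymptotic symbol of grading $g$ if there are symbols $p_k$ of grading $g-k$, independent of $t$, so that for every $N\ge0$,
$$
p^{(N)}(t)\,=\,t^{-N}\Big(p(t)-\sum_{k<N}t^kp_k\Big)
$$
is bounded of grading $g-N$. Its leading symbol is $p_0$, and its rescaling is $p_t(x,\omega)=\delta_t\,p(x,t\omega,t)$.
\end{definition}

Taking one more term of the expansion gives the $o(t^N)$ form of this condition used in \cite{BH}.

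Let $\alpha$ be a real function on $M\times M$, with bounded derivatives, which is $1$ on a uniform neighborhood of the diagonal and is supported within distance $\ep$ of it. As in \cite{BH}, $\ep$ is taken small in terms of the geometry. Set $\chi_\alpha(x,Z)=\alpha(x,\exp_xY)\,\alpha(x,\exp_x(X+Y))$ for small $Z$, and extend it by zero.

\begin{definition}
The quantization of $p$ is given by
\begin{equation}\label{quant}
\theta^\alpha(p)u(x)=(2\pi)^{-d}\int_{V_x^*}\int_{V_x}e^{-i\la Z,\omega\ra}p(x,\omega)\,\chi_\alpha(x,Z)\,\cT_{x,x'}^{-1}u(x')\,dZ\,d\omega,
\end{equation}
where $x'=\exp_x(X+Y)$. An A$\Psi$DO with leading symbol $p_0$ is a family $\theta^\alpha(p_t)+R_t$, for some bump function $\alpha$ and asymptotic symbol $p(t)$. Here $R_t$ is asymptotically zero: it is a family of uniformly supported smoothing operators whose norms between any two Sobolev spaces are $O(t^N)$ for all $N$.
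\end{definition}

For $\nabla^M=\nabla^{LC}$, formula \eqref{quant} is Definition 2.4 of \cite{BH} after the substitution $X\to X+Y$.

Let $R^\nu$ be the curvature of $\nu$, and $e_k$ an orthonormal basis of $\nu_x$ with dual basis $f_k$. Set
$$
\Omega_\nu(v,v')=\sum_{k<l}\la R^\nu(v,v')e_k,e_l\ra\, f_k\wedge f_l,
$$
so that the curvature of $\cS_\nu$ is $\frac12\Omega_\nu$, see \cite[Theorem II.4.15]{LM}. This is the normalization used in the calculations of \cite{BH}, for instance in Lemma 3.6. (The coordinate expression preceding Definition 4.5 there differs from it by a constant factor.)

\begin{definition}
Regard $\pa_\xi$ as a vector of derivations in $TM_x$, and $\pa_\sigma$ as one in $TF_x\subset TM_x$. For symbols $p$ and $q$, set
$$
a_0(p,q)(x,\omega)=e^{-\frac14\Omega_\nu(\pa_\xi+\pa_\sigma,\ \pa_{\xi'}+\pa_{\sigma'})}\,p(x,\omega)\wedge q(x,\omega')\,|_{\omega'=\omega}.
$$
The exponential is taken for the wedge product, so it is a finite sum.
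\end{definition}

Expanding by bilinearity gives the four terms of the operator denoted $\Omega_\nu(\pa/\pa(\xi,\sigma),\pa/\pa(\xi',\sigma'))$ in \cite{BH} and in the introduction.

\section{Amplitudes and geodesic triangles}\label{lemmas}

Write $w=(Z,Z')=(X,Y,X',Y')\in V_x\oplus V_x$, with dual variable $\Theta=(\omega,\omega')=(\xi,\sigma,\xi',\sigma')$. An \emph{amplitude} of order $(m,\ell,m',\ell')$ is a smooth function $b(x,w,\Theta)$, with values in $\End(\cS_\nu\otimes E)_x$ and supported in $|w|\le1$, whose $(x,w)$ derivatives all satisfy symbol estimates of these orders separately in the four blocks of $\Theta$. Set
$$
I_tb(x,\omega)=(2\pi)^{-2d}\iint e^{-i\la w,\kappa\ra}\,b(x,w,(\omega,\omega)+t\kappa)\,dw\,d\kappa.
$$

\begin{lemma}\label{amp}
Let $b$ be an amplitude of order $(m,\ell,m',\ell')$ with values in $a$-forms, and set $s=m+\ell+m'+\ell'+a$. Suppose that $b$ vanishes to order $j$ at $w=0$, with Taylor term $\sum_{|\gamma|=j}w^\gamma b_\gamma(x,\Theta)$. Then $t^{-j}I_tb$ is an asymptotic symbol of grading $s-j$, with leading symbol
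$$
\sum_{|\gamma|=j}(-i\pa_\Theta)^\gamma b_\gamma\,|_{\omega'=\omega}.
$$
If $b(t)$ is a bounded family of such amplitudes, then $t^{-j}I_tb(t)$ is bounded of grading $s-j$.
\end{lemma}

\begin{proof}
The Fourier transform $\widehat b(x,\kappa,\Theta)$ of $b$ in $w$ satisfies the estimates of $b$, with an extra factor $(1+|\kappa|)^{-K}$ for any $K$. We have $I_tb=(2\pi)^{-2d}\int\widehat b(x,\kappa,(\omega,\omega)+t\kappa)\,d\kappa$. Taylor's formula in $t\kappa$ and Fourier inversion give
\begin{equation}\label{taylor}
I_tb=\sum_{|\gamma|<N}\frac{t^{|\gamma|}}{\gamma!}\,(-i\pa_w)^\gamma\pa_\Theta^\gamma b(x,0,\omega,\omega)+t^NR_N.
\end{equation}
Here $R_N$ is a linear combination of averages, over $0\le t'\le t$, of the integrals
$$
\int\kappa^\gamma(\pa^\gamma_\Theta\widehat b)(x,\kappa,(\omega,\omega)+t'\kappa)\,d\kappa,\qquad|\gamma|=N.
$$
Apply Peetre's inequality $(1+|y+z|)^e\le(1+|y|)^e(1+|z|)^{|e|}$ in each of the four blocks. It shows that, in any symbol estimate, the shift by $t'\kappa$ costs only a power of $1+|\kappa|$, which $\widehat b$ absorbs. Each $\Theta$ derivative lowers one of the four orders by one, and setting $\omega'=\omega$ adds the orders in pairs. So the term indexed by $\gamma$ has grading $s-|\gamma|$, and $R_N$ is bounded of grading $s-N$. The terms with $|\gamma|<j$ vanish, which gives the first claim. The second is the case $N=j$.
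\end{proof}

To a small $w$ we attach a triangle with vertices
$$
x,\qquad x_1=\exp_x(X+Y),\qquad x_2=\exp_{x_1}(\tau X'+\tau Y').
$$
Here $\tau:V_x\to V_{x_1}$ is parallel translation along the first side, using $\nabla^{LC}$ on $TM$ and $\pi\nabla^{LC}$ on $TF$. It is an isometry which preserves the two summands of $V$. Set $v=X+Y$, $v'=X'+Y'$ and $W(w)=\exp_x^{-1}(x_2)$. Since $W=v$ when $Z'=0$, and $W=v'$ when $Z=0$, we have $W=v+v'+O(|w|^2)$.

The next lemma is the only place where the connection has to be adapted.

\begin{lemma}\label{law}
Suppose that $\nabla^M$ is adapted. Then there is a block diagonal matrix $A(w)=\operatorname{diag}(A_1,A_2,A_3,A_4)=I+O(|w|)$ so that the vectors
$$
X''=A_1X+A_3X'\in TM_x,\qquad Y''=A_2Y+A_4Y'\in TF_x
$$
satisfy $X''+Y''=W$.
\end{lemma}

\begin{proof}
Near $x$, the set $\exp_x(TF_x)$ is the plaque through $x$. If $X=X'=0$, the broken geodesic through $x$, $x_1$, $x_2$ runs in this plaque. Therefore $Y''=W(0,Y,0,Y')$ belongs to $TF_x$. Set $X''=W-Y''$. Then $X''$ vanishes when $X=X'=0$, and $Y''$ vanishes when $Y=Y'=0$. So we may take
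$$
(A_1,A_3)=\int_0^1\pa_{(X,X')}X''(sX,Y,sX',Y')\,ds,\qquad
(A_2,A_4)=\int_0^1\pa_{(Y,Y')}Y''(sY,sY')\,ds.
$$
The linear parts of $X''$ and $Y''$ are $X+X'$ and $Y+Y'$, so $A(0)=I$.
\end{proof}

\begin{lemma}\label{hol}
Let $h(w)=\cT_{x,x_1}^{-1}\cT_{x_1,x_2}^{-1}\cT_{x,x_2}$, and let $h_j$ be its $j$-form component. Then $h_j=H_j(w)+O(|w|^{j+1})$, where $H_j$ is the $j$-form component of the wedge exponential $e^{\frac14\Omega_\nu(v,v')}$. In particular, $h_j$ vanishes to order $j$ at $w=0$.
\end{lemma}

\begin{proof}
The holonomy of $E$ is $1+O(|w|)$, so we need only consider $\cS_\nu$. Use the coordinates $y=\exp_x^{-1}$, and trivialize $\cS_\nu$ by radial parallel translation. The connection form satisfies $\Gamma_y(y)=0$. Hence it vanishes at $0$ and its linear part is skew, so that linear part is half the curvature:
$$
\Gamma_y(y')=\tfrac14\Omega_\nu(y,y')+O(|y|^2|y'|).
$$
In this trivialization $h$ is the inverse of parallel translation along the side from $x_1$ to $x_2$. That side is the path $s\mapsto v+sv'+O(|w|^2)$, so
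$$
h=1+\tfrac14\Omega_\nu(v,v')+O(|w|^3).
$$
As $h$ is in the spin group and close to $1$, it is the Clifford exponential of a $2$-form $\psi=\frac14\Omega_\nu(v,v')+O(|w|^3)$. The $n$-th Clifford power of $\psi$ is $O(|w|^{2n})$, and equals $\psi^{\wedge n}$ plus even forms of lower degree. Thus $h_{2n}=\psi^{\wedge n}/n!+O(|w|^{2n+2})$, and the odd components vanish.
\end{proof}

\section{The main theorem}\label{mainsec}

\begin{theorem}[Theorem 6.1 of \cite{BH}, for adapted connections]\label{main}
Suppose that $\nabla^M$ is adapted. Let $p(t)$ and $q(t)$ be asymptotic symbols of gradings $g$ and $g'$, and set $P_t=\theta^\alpha(p_t)$ and $Q_t=\theta^\alpha(q_t)$. Then
\begin{enumerate}
\item $P_t\circ Q_t$ is an A$\Psi$DO. In fact $P_t\circ Q_t=\theta^\beta(r_t)$, for a bump function $\beta$ and an asymptotic symbol $r(t)$ of grading $g+g'$.
\item The leading symbol of $r(t)$ is $a_0(p_0,q_0)$.
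\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: the symbol of the composite.} Set
\begin{align*}
\widetilde q&=\cT_{x,x_1}^{-1}\,q(x_1,\tau\omega',t)\,\cT_{x,x_1},\qquad\chi=\chi_\alpha(x,Z)\,\chi_\alpha(x_1,\tau Z'),\\
f(x,w,\Theta,t)&=\chi\;\delta_t^{-1}\big[\,\delta_tp(x,\omega,t)\cdot\delta_t\widetilde q\cdot h(w)\,\big].
\end{align*}
Apply \eqref{quant} twice, and use $\tau$ to move the inner integral from $x_1$ to $x$. This gives
$$
P_tQ_tu(x)=(2\pi)^{-2d}\iint e^{-i\la w,\Theta\ra}\,\delta_tf(x,w,t\Theta,t)\,\cT_{x,x_2}^{-1}u(x_2)\,dw\,d\Theta.
$$
Here and in Step 2, the manipulations are valid for symbols with compact support in $\omega$. They extend to all symbols, since these are limits of such symbols in $S^{m+1,\ell+1}$ and both sides are continuous. With $Z''=(X'',Y'')$ from Lemma \ref{law}, define
\begin{equation}\label{r}
r(x,\omega,t)=(2\pi)^{-2d}\iint e^{-i\la w,\Theta\ra+i\la Z'',\omega\ra/t}\,f(x,w,t\Theta,t)\,dw\,d\Theta.
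\end{equation}
On the support of $\chi$ we have $|Z''|\le C\ep$. Choose $\beta$ so that $\chi_\beta(x,Z)=1$ for $|Z|\le 2C\ep$. Substitute $r_t$ in \eqref{quant}. By Fourier inversion, the integral over $(Z,\omega)$ evaluates $\chi_\beta\cT^{-1}u$ at $Z''$. As $\exp_x(X''+Y'')=x_2$, we get $\theta^\beta(r_t)=P_t\circ Q_t$.

\smallskip
\emph{Step 2: the change of variables.} The map $\Phi(w)=A(w)w$ is tangent to the identity at $0$, so it is a diffeomorphism near the support of $\chi$. By Lemma \ref{law},
$$
\la w,A^*\Theta\ra=\la\Phi(w),\Theta\ra\qquad\text{and}\qquad\la Z'',\omega\ra=\la\Phi(w),(\omega,\omega)\ra.
$$
In \eqref{r}, replace $\Theta$ by $A^*\Theta$, take $\Phi(w)$ as the new variable, and put $\Theta=(\omega,\omega)/t+\kappa$. The result is
$$
r(t)=I_tb,\qquad\text{where}\qquad b(x,\Phi(w),\Theta,t)=\frac{|\det A(w)|}{|\det d\Phi(w)|}\,f(x,w,A(w)^*\Theta,t).
$$
The passage from $f$ to $b$ preserves amplitudes and their orders. Indeed, $A$ is block diagonal and close to $I$, so an $(x,w)$ derivative falling on $A^*\Theta$ produces only operators such as $\xi_k\pa_{\xi_l}$ or $\sigma_k\pa_{\sigma_l}$, which stay within one block. It also preserves the order of vanishing at $w=0$ and the lowest Taylor term there, since $A(0)=d\Phi(0)=I$.

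\smallskip
\emph{Step 3: the gradings.} Write $p\#q$ for $r(t)$. It is bilinear in $p$ and $q$, and is defined for any bounded families. We claim:
\begin{enumerate}
\item[(a)] if $p$ and $q$ are bounded of gradings $g$ and $g'$, then $p\#q$ is bounded of grading $g+g'$;
\item[(b)] if they are also independent of $t$, then $p\#q$ is an asymptotic symbol of grading $g+g'$, with leading symbol $a_0(p,q)$.
\end{enumerate}
We may assume that $p$ is an $a$-form bounded in $S^{m,\ell}$, with $m+\ell+a=g$, and similarly for $q$ with primes. Parallel translation preserves the degree of forms, so $\widetilde q$ is an $a'$-form. Let $f_{jk}$ be the component of degree $a+a'+j-k$ of $\chi\,p\cdot\widetilde q\cdot h_j$. Then
$$
f=\sum_{j,k\ge0}t^{k-j}f_{jk},\qquad\text{and so}\qquad p\#q=\sum_{j,k\ge0}t^k\,\big(t^{-j}I_tb_{jk}\big),
$$
where $b_{jk}$ is obtained from $f_{jk}$ as in Step 2, and the sums are finite. The amplitude $b_{jk}$ has order $(m,\ell,m',\ell')$, and by Lemma \ref{hol} it vanishes to order $j$ at $w=0$. By Lemma \ref{amp}, $t^{-j}I_tb_{jk}$ is bounded of grading $g+g'-k$, and in case (b) it is an asymptotic symbol of that grading.

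It remains to find the leading symbol in (b). Only the terms with $k=0$ contribute, and in these the Clifford product is the wedge product. The Taylor term of degree $j$ of $b_{j0}$ is $H_j(w)\wedge p(x,\omega)\wedge q(x,\omega')$. Lemma \ref{amp} replaces $w$ by $-i\pa_\Theta$, that is, $v$ by $-i(\pa_\xi+\pa_\sigma)$ and $v'$ by $-i(\pa_{\xi'}+\pa_{\sigma'})$. Summing over $j$ turns $e^{\frac14\Omega_\nu(v,v')}\wedge p\wedge q$ into $a_0(p,q)$.

\smallskip
\emph{Step 4: the expansion.} For asymptotic symbols $p(t)$ and $q(t)$, and any $N$,
$$
p\#q=\sum_{k+k'<N}t^{k+k'}p_k\#q_{k'}+t^N\Big(p^{(N)}\#q+\sum_{k<N}p_k\#q^{(N-k)}\Big).
$$
By (a), the last parenthesis is bounded of grading $g+g'-N$. By (b), each $p_k\#q_{k'}$ is an asymptotic symbol of grading $g+g'-k-k'$. Hence $p\#q$ is an asymptotic symbol of grading $g+g'$, with leading symbol $a_0(p_0,q_0)$.
\end{proof}

\begin{remark}
The proof in \cite{BH} also ends with a wider bump function $\beta$. One may return to $\alpha$ at the cost of a symbol with zero expansion, and such symbols are identified with zero there. Indeed $\theta^\alpha(r_t)=\theta^\beta(r'_t)$, where $r'=I_t(\chi_\alpha r)$ and $I_t$ is defined with the primed variables deleted. Since $\chi_\alpha=1$ near $Z=0$, formula \eqref{taylor} shows that $r-r'$ has zero expansion.
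\end{remark}

\begin{remark}
One may read the definition of an asymptotic symbol in $SC^{m,\ell}$ more narrowly, admitting only the spaces $SC^{m-k_1,\ell-k_2}$ with $k_1,k_2\ge0$. The proof then gives an $r(t)$ of the same kind in $SC^{m+m'+c,\ell+\ell'}$, because the only operation which raises an order is multiplication by $h_j$, and $j\le c$.
\end{remark}

\begin{remark}
For the Bott connection of a Riemannian foliation, $\Omega_\nu(Y,\cdot)=0$ whenever $Y\in TF$, so $a_0$ involves only derivatives in the conormal part of $\xi$. For the foliation by points every connection is adapted, and we recover the theorem of \cite{Getz} and \cite{BF}.
\end{remark}

\section{The Levi-Civita quantization}

We now drop the assumption on $\nabla^M$, so that this section applies to the quantization of \cite{BH} on any foliation. Note that \eqref{quant} makes sense for any smooth function of polynomial growth in $\omega$.

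\begin{theorem}\label{weak}
Let $\nabla^M$ be arbitrary, and let $P_t$ and $Q_t$ be as in Theorem \ref{main}. Then $P_t\circ Q_t=\theta^\beta(r_t)$, for a family $r(t)$ of smooth functions with the following expansion. There are symbols $r_k$ of grading $g+g'-k$, with $r_0=a_0(p_0,q_0)$, so that for every $N$ and $\gamma$ there is an $L$ with
$$
\Big\|\pa_{x,\omega}^\gamma\Big(r(t)-\sum_{k<N}t^kr_k\Big)\Big\|\,\le\, C\,t^N(1+|\omega|)^L\qquad\text{as }t\to0.
$$
\end{theorem}

\begin{proof}
Step 1 above applies with $Z''=(W-Y-Y',\,Y+Y')$. Set $\Delta=Z''-Z-Z'=O(|w|^2)$. Then \eqref{r} reads $r=I_t(e^{i\la\Delta,\omega\ra/t}f)$, where the $\omega$ in the exponential is a parameter, equal to the point at which $I_t$ is evaluated. Write
$$
e^{is}=\sum_{n<K}\frac{(is)^n}{n!}+s^KG(s),
$$
where $G$ and all its derivatives are bounded.

The $n$-th term contributes a linear combination of the functions $\omega^\gamma t^{-n}I_t(\Delta^\gamma f)$ with $|\gamma|=n$. The factor $\Delta^\gamma$ raises the order of vanishing at $w=0$ by $2n$. So Steps 3 and 4, with $A=I$, show that $t^{-2n}I_t(\Delta^\gamma f)$ is an asymptotic symbol of grading $g+g'-2n$. The $n$-th term is therefore $t^n$ times an asymptotic symbol of grading $g+g'-n$. Collecting powers of $t$ defines the $r_k$. Only $n=0$ contributes to $r_0$, so $r_0=a_0(p_0,q_0)$.

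For the last term, write $\la\Delta,\omega\ra^K=\sum_{|\mu|=2K}w^\mu c_\mu(x,w,\omega)$, with $c_\mu$ polynomial in $\omega$. Integration by parts in $\kappa$ replaces $w^\mu$ by $(-it\pa_\Theta)^\mu$, so this term equals
$$
t^K\sum_{|\mu|=2K}I_t\big(c_\mu\,G(\la\Delta,\omega\ra/t)\,(-i\pa_\Theta)^\mu f\big).
$$
All derivatives of $t^cf$ are $O((1+|\Theta|)^{m_0})$ for one fixed $m_0\ge0$. So any number $n_0>m_0+2d$ of integrations by parts in $w$ makes the integral converge absolutely, and $n_0$ does not depend on $K$. Each derivative falling on $G$ costs at most a factor $C(1+|\omega|)/t$. Hence $\pa^\gamma_{x,\omega}$ of the last term is $O(t^{K-c-n_0-|\gamma|})$ times a power of $1+|\omega|$. Now take $K\ge N+c+n_0+|\gamma|$.
\end{proof}

If $p$ and $q$ are polynomial in $\omega$ and independent of $t$, all the remainders in this proof eventually vanish. Then $\theta^\alpha(p)\circ\theta^\alpha(q)=\theta^\alpha(\sum r_k)$, with a finite sum, as in Theorem 4.6 of \cite{BH}. For general symbols, the weakening of the conclusion cannot be avoided.

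\begin{proposition}\label{sharp}
Let $\nabla^M=\nabla^{LC}$, and suppose that $\II\ne0$ at some point $x$. For $p=q=e^{-|\sigma|^2}$, the family $P_t\circ Q_t$ is not an A$\Psi$DO.
\end{proposition}

\begin{proof}
Choose $\eta\in\nu_x^*$ so that the symmetric form $B=\la\II(\cdot,\cdot),\eta\ra$ on $TF_x$ has rank $\rho>0$, and choose $Y_0$ with $B(Y_0,Y_0)\ne0$. Use normal coordinates $y$ at $x$, and trivialize $\cS_\nu\otimes E$ radially. For $Y,Y'\in TF_x$ we have $\tau Y'=Y'+\II(Y,Y')+O(|w|^3)$, and the Christoffel symbols vanish at $x$. So
\begin{equation}\label{bend}
W(0,Y,0,Y')=Y+Y'+\II(Y,Y')+O(|w|^3).
\end{equation}
Fix an integer $k>0$ and a unit vector $u_0$, and set
$$
\lambda=t^{-1/(\rho+2)},\qquad\xi=\lambda\big(\eta/t-B(Y_0,\cdot)\big),\qquad u(y)=\la y,\eta\ra^ke^{i\la y,\xi\ra/t}u_0.
$$
We cut $u$ off outside the supports of the bump functions involved.

The inverse Fourier transform $\varphi$ of $e^{-|\sigma|^2}$ is a positive Gaussian. In the formula of Step 1 for $P_tQ_tu(x)$, replace $(Y,Y')$ by $(tY,tY')$ and use \eqref{bend}. Up to a factor of modulus one, $t^{-2k}P_tQ_tu(x)$ becomes
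$$
u_0\iint\varphi(Y)\varphi(Y')\,B(Y,Y')^k\,e^{i\lambda B(Y-Y_0,\,Y'-Y_0)}\,dY\,dY'+O(t\lambda).
$$
Integrate out the kernel of $B$ in $Y$ and $Y'$. The phase is then a nondegenerate quadratic form in $2\rho$ variables, and the amplitude is nonzero at its critical point. By stationary phase, the modulus of the integral is asymptotic to a positive multiple of $\lambda^{-\rho}$. As $t\lambda=\lambda^{-\rho-1}$, for small $t$ we have
\begin{equation}\label{lower}
\|P_tQ_tu(x)\|\,\ge\, C_k^{-1}t^{2k}\lambda^{-\rho}.
\end{equation}

Suppose that $P_tQ_t=\theta^\beta(r_t)+R_t$, with $r(t)$ an asymptotic symbol and $R_t$ asymptotically zero. Then $r(t)$ is bounded in some $S^{m,\ell}$ with $m,\ell\ge0$. Let $\zeta$ be the restriction of $\xi$ to $TF_x$, and $\pa_\eta$ the $\xi$ derivative in the direction $\eta$. Since $\la X+Y,\eta\ra=\la X,\eta\ra$, formula \eqref{quant} gives
$$
\theta^\beta(r_t)u(x)=(2\pi)^{-d}\int\widehat\chi_\beta(x,\kappa)\,\delta_t\big((-it\pa_\eta)^kr\big)(x,(\xi,\zeta)+t\kappa,t)\,u_0\,d\kappa.
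$$
By Peetre's inequality this is $O(t^k|\xi|^{m+\ell-k})$. As $|\xi|$ is comparable to $\lambda/t=\lambda^{\rho+3}$, it is $O(t^{2k}\lambda^{(\rho+3)(m+\ell)-k})$. Also $R_tu(x)=O(t^N)$ for all $N$, by the Sobolev embedding, because $u$ is bounded in $L^2$. For large $k$ this contradicts \eqref{lower}.
\end{proof}

\begin{remark}
There is an example where the obstruction can be seen directly. Give the $3$-torus the metric $(2+\sin y_2)^2dy_1^2+dy_2^2+dy_3^2$ and the Riemannian foliation by $y_1$-circles, and use trivial connections on $\nu$ and $E$. For the symbols above, the kernel of $P_t\circ Q_t$ at the origin is a positive measure carried by the totally geodesic surface $y_3=0$. By \eqref{bend} it is not carried by the geodesic $\exp_0(TF_0)$, so it is singular somewhere off that geodesic. But for every symbol $r$ the kernel of $\theta^\beta(r)$ is smooth there, by integration by parts in the conormal part of $\xi$.
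\end{remark}

\appendix

\section{Operators on the total space of $TF$}\label{TF}

Theorem 6.1 of \cite{BH} ends with a similar assertion for a quantization $\widehat\theta^\alpha$ on the manifold $TF$. This is defined by \eqref{quant}, with $\nabla^M=\nabla^{LC}$ and the bundles pulled back from $M$. The point $x$ is replaced by $(x,X_0)\in TF$, and $x'$ by $(x',\tau(X_0+Y))$.

\begin{proposition}
Theorem \ref{weak} holds for $\widehat\theta^\alpha$ over any disc bundle $|X_0|\le R$, if $\ep$ is small in terms of $R$. The conclusion of Theorem \ref{main} holds for $\widehat\theta^\alpha$ and all asymptotic symbols if and only if the leaves are totally geodesic and the connection $\pi\nabla^{LC}$ on $TF$ is flat.
\end{proposition}

\begin{proof}
Let $h_F$ be the holonomy of $TF$ around our triangle, defined as in Lemma \ref{hol}. Step 1 applies with the $Z''$ given by
$$
X''+Y''=W,\qquad X_0+Y''=h_F^{-1}(X_0+Y+Y').
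$$
Over a disc bundle $Z''=Z+Z'+O(|w|^2)$, which is all that the proof of Theorem \ref{weak} uses.

If the leaves are totally geodesic and $TF$ is flat, then $Y''=Y+Y'$. The leaves are then flat, so $W=Y+Y'$ when $X=X'=0$. Thus $Z''$ is the vector constructed in Lemma \ref{law}, and the proof of Theorem \ref{main} applies unchanged.

If $\II\ne0$ at $x$, apply the proof of Proposition \ref{sharp} at $(x,0)$ to the pull-back of $u$, cut off far from the zero section.

Finally, suppose that the curvature of $TF$ at $x$ does not annihilate $X_0$, and take $p=q=e^{-|\xi|^2}$. Then only $Y=Y'=0$ contributes to the composite. Its kernel at $(x,X_0)$ is therefore a measure carried by the sphere bundle of radius $|X_0|$, which is a hypersurface. There is no cancellation in this measure, since $h$ is close to $1$. Its support contains points with $X''\ne0$ and $Y''=(h_F^{-1}-1)X_0\ne0$, and it is singular at these points. The kernel of any $\widehat\theta^\beta(r)$ is smooth there, by integration by parts in $\xi$ and $\sigma$. So the difference is not smoothing.
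\end{proof}

\end{document}
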